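# Minimizing the Wiener Index of a Spanning Tree Is Hard in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Euclidean MAD Tree, the input is a set of $n$ points in the plane, and the task is to find a spanning tree with the smallest sum of pairwise distances, also called its Wiener index or routing cost. Abu-Affash, Carmi, Luwisch, and Mitchell solved the problem for points in convex position and proved weak NP-hardness under an additional budget on the total edge length. The complexity of the problem itself remained open. We show that it is strongly NP-hard, and that even computing a $(1+1/n)$-approximation is NP-hard. Thus, the known PTAS cannot be improved to an FPTAS unless P = NP. We also settle two cases on unweighted graphs. The problem is NP-complete on planar graphs, and it is W[1]-hard with respect to treewidth, even for the larger parameter pathwidth plus feedback edge set number. Both results hold on bipartite graphs of maximum degree three.

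## 1 Introduction

In MAD Tree, we look for a spanning tree of *minimum average distance*. Equivalently, we minimize the Wiener index [21] of the tree, which is the sum of the distances between all pairs of vertices. The problem goes back to Hu [15] and is also known as Minimum Routing Cost Spanning Tree. Johnson, Lenstra, and Rinnooy Kan [16] proved it NP-complete in 1978. A 2-approximation [22] was followed by a PTAS for arbitrary nonnegative edge lengths [24]. Exact polynomial-time algorithms are known for series-parallel [8], distance-hereditary [6], and interval graphs [7], among others.

The most natural geometric case, points in the Euclidean plane, is less well understood. Abu-Affash, Carmi, Luwisch, and Mitchell [1] showed that optimal trees have no crossings and derived an $O(n^4)$-time algorithm for points in convex position. They also proved weak NP-hardness when the tree must additionally respect a budget on its total length. That budget is essential to their reduction from Partition. Bowers et al. [3] recently obtained hardness for related geometric indices. To our knowledge, no hardness result was known for the Euclidean Wiener index on its own. We prove strong NP-hardness.

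The difficulty is that every pair of points is an available edge. Moreover, the cost of an edge depends on how many points lie on each side of it, so a local change affects the whole tree. Our construction controls these effects by using clusters of very different sizes. The large clusters force a fan of almost straight paths, and the small ones impose constraints between neighboring paths.

We then turn to sparse graphs. We are not aware of an earlier classification of the planar case. Breitkopf et al. [4] started the parameterized study of MAD Tree. They showed fixed-parameter tractability for vertex integrity, modular width, and maximum leaf number, and gave a $2^{O(2^t)}n^{O(t)}$-time algorithm for treewidth $t$. Their work leaves open whether treewidth, or even the feedback edge set number, yields fixed-parameter tractability. We show that neither does unless FPT = W[1].

**Organization and results.** Section 2 defines the problems and a weighted version that all our reductions use. Section 3 proves our main result, Theorem 3: Euclidean MAD Tree is strongly NP-hard and has no FPTAS unless P = NP. Section 4 treats unweighted graphs. Theorem 9 gives NP-completeness on planar graphs. Theorem 10 gives W[1]-hardness for pathwidth plus feedback edge set number, with an almost tight lower bound under the Exponential Time Hypothesis (ETH). Section 5 lists open questions. Two routine lemmas, marked ★, are proved in Appendix A.

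## 2 Preliminaries

Let $[k]=\{1,\dots,k\}$. A *network* is a connected multigraph $G$ with nonnegative vertex weights $w$ and nonnegative edge lengths $\ell$. The *Wiener index* of a spanning tree $T$ is
$$W(T)=\sum_{\{u,v\}} w(u)\,w(v)\,d_T(u,v),$$
where $d_T$ is the distance in $T$. Its minimum over all spanning trees is $\operatorname{opt}(G)$. The weighted objective is known as the product-requirement cost [23]. A graph is a network with unit weights and lengths. A point set is a complete network with Euclidean lengths and, unless stated otherwise, unit weights.

> **MAD Tree**
> **Input:** A connected graph $G$ and an integer $b$.
> **Question:** Is $\operatorname{opt}(G)\le b$?

> **Euclidean MAD Tree**
> **Input:** A finite set $P\subseteq\mathbb Z^2$ and an integer $b$.
> **Question:** Is $\operatorname{opt}(P)\le b$?

Let $N$ be the total weight, and root $T$ at a vertex $o$. The *load* $F_e$ of an edge $e\in T$ is the weight of the component of $T-e$ that avoids $o$. Counting the pairs separated by each edge gives
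$$W(T)=\sum_{e\in T}\ell(e)F_e(N-F_e)=N\sum_v w(v)\,d_T(o,v)-\sum_{e\in T}\ell(e)F_e^2. \tag{1}$$

We write $\operatorname{pw}(G)$ for the pathwidth and $\operatorname{fes}(G)=|E(G)|-|V(G)|+1$ for the feedback edge set number of a connected graph. The following two lemmas let us remove weights and lengths.

**Lemma 1 (★).** *Contracting an edge of length zero and adding the weights of its endpoints does not change the optimum of a network.*

**Lemma 2 (★).** *Let $G$ be a loopless network with integer weights and positive integer lengths, all given in unary, and let $b$ be an integer. In polynomial time, one can compute an instance $(G',b')$ of MAD Tree such that $\operatorname{opt}(G)\le b$ if and only if $\operatorname{opt}(G')\le b'$. The graph $G'$ is bipartite, has maximum degree at most three, satisfies $\operatorname{fes}(G')=\operatorname{fes}(G)$, and is planar if $G$ is.*

For a unit vector $u$ and a vector $z\neq0$, we have $|z|^2-\langle u,z\rangle^2=\operatorname{dist}(z,\mathbb Ru)^2$. Hence
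$$|z|-\langle u,z\rangle\ \ge\ \frac{\operatorname{dist}(z,\mathbb Ru)^2}{2|z|}. \tag{2}$$

**Parameterized complexity.** We refer to Cygan et al. [5] for FPT, W[1], parameterized reductions, and the ETH.

**Orders of magnitude.** Two reductions use an integer $\Lambda\ge2$ that is polynomial in the input size, together with $\varepsilon=\Lambda^{-C}$. We write $O^*(\varepsilon^j)$ for a quantity of absolute value at most $\Lambda^{c}\varepsilon^j$, and $\Omega^*(\varepsilon^j)$ for a quantity that is at least $\Lambda^{-c}\varepsilon^j$. Here $c$ is an absolute constant that does not depend on $C$. Only finitely many such constants occur. We may therefore fix the integer $C$ so large that every $O^*(\varepsilon^{j+1})$ in the proof is smaller than every $\Omega^*(\varepsilon^j)$.

## 3 Hardness in the Euclidean Plane

**Theorem 3.** *Euclidean MAD Tree is NP-hard, even if all coordinates are bounded by a polynomial in the number $n$ of points. It is also NP-hard to approximate the optimum within a factor of $1+1/n$.*

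The idea is as follows. We use weighted points of total weight one. Most of the weight is at the origin, as in earlier reductions [1, 16]. Around it we place $k$ *terminals* of weight $x$, with consecutive directions differing by an angle $\theta$.

For small $x$, two terminals gain from sharing part of their paths to the origin only if $\theta^2$ is below roughly $8x$. A very light point midway between two paths gains from joining one of them already if $\theta^2$ is below roughly $16x$. Angle conditions of this kind are classical for networks with concave costs [14]. We choose $\theta^2\approx9x$. The paths then stay apart, while a light point can require one of its two neighboring paths to have a vertex at a prescribed distance from the origin. The available vertices lie slightly off the straight lines, so visiting them has a cost.

We first show that the resulting combinatorial problem is hard (Section 3.1). We then realize it by a point set (Section 3.2) and prove that the realization is correct (Section 3.3).

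### 3.1 Tracks and Switches

An instance of Track Selection consists of the following, with all numbers in unary:

- integers $k\ge2$, $L\ge 1$, and $K\ge 0$;
- a finite set of *sites* $(i,j,y)\in[k]\times[L]\times\mathbb Z$, where $i$ is the *column*, $j$ the *level*, and $y$ the *offset*;
- a set of *demands*, each a subset of $[k]\times[L]$ of the form $\{(i,j)\}$ or $\{(i,j),(i+1,j)\}$.

A *track* is a possibly empty sequence of sites of one column with strictly increasing levels. We extend it by a start at level $0$ and an end at level $L+1$, both with offset $0$. Its *energy* is the sum of
$$\frac{(y'-y)^2}{j'-j}$$
over all consecutive level–offset pairs $(j,y),(j',y')$.

A *selection* consists of one track per column, and its energy is the sum of their energies. It *meets* a demand $D$ if it visits a site $(i,j,y)$ with $(i,j)\in D$. It is *feasible* if it meets all demands.

**Lemma 4.** *It is NP-hard to distinguish yes-instances, which have a feasible selection of energy at most $K$, from no-instances, in which every feasible selection has energy at least $K+1$.*

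We reduce from Vertex Cover on planar graphs, which is NP-hard [13]. Every planar graph with $n$ vertices has a *visibility representation* on an $O(n)\times O(n)$ integer grid, computable in linear time [19, 20]. In it, the vertices are pairwise disjoint vertical segments. Each edge is a horizontal segment that joins the segments of its endpoints and meets no other vertex segment. Distinct edges have disjoint interiors.

**Construction 1.** Let $J$ be a planar graph with $n$ vertices, and let $\tau<n$ be the requested cover size. Take a visibility representation in $[k]^2$ with $k\ge2$. Set $L=6k$ and $A=2nL$.

A *switch* in column $i$ on rows $h,\dots,h'$ occupies the levels from $j_1=6h-5$ to $j_2=6h'$. It has two *states*, $-A$ and a positive number specified below. It contains the sites $(i,j_1,0)$ and $(i,j_2,0)$, and the sites $(i,j_1+1,y)$ and $(i,j_2-1,y)$ for both states $y$. For each of these four levels $j$, we add the demand $\{(i,j)\}$. We use two kinds of switches.

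1. Each vertex segment becomes a *vertex switch* on its rows, with states $-A$ and $A+1$. It has the further sites $(i,j,A+1)$ for $j_1+2\le j\le j_2-2$.
2. Each grid point $(i,h)$ in the interior of an edge segment becomes a *wire switch* on row $h$, with states $-A$ and $A$. It has the further sites $(i,6h-3,A)$ and $(i,6h-2,-A)$.

For an edge in row $h$ between columns $i_1<i_2$, and for each $i$ with $i_1\le i<i_2$, add the demand $\{(i,j),(i+1,j)\}$ with $j=6h-3+(i\bmod 2)$. Finally, set $K=2A^2\sigma+(4A+2)\tau$, where $\sigma$ is the number of switches. ◇

*Proof of Lemma 4.* Construction 1 takes polynomial time, and switches in the same column occupy disjoint sets of levels. A wire switch takes part in two demands of its edge, one on each side. These lie at different levels, so its sites in them have opposite offsets.

**Forward direction.** Let $U$ be a vertex cover of size at most $\tau$. Give the vertex switches of $U$ state $A+1$ and all other vertex switches state $-A$. For each edge, fix an endpoint in $U$. Give each wire switch of the edge the state that serves its demand on the side facing away from that endpoint.

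In each switch, visit the two sites of offset $0$ and all sites whose offset equals the state. This selection is feasible. A switch in state $y$ costs $2y^2$, and no energy is spent outside the switches. As $2(A+1)^2=2A^2+4A+2$, the total energy is at most $K$.

**Backward direction.** Consider a feasible selection of energy less than $K+1$. In each switch, it visits the levels $j_1$, $j_1+1$, $j_2-1$, and $j_2$. Thus, every switch costs at least $2A^2$. If the track used both states as offsets within one switch, then that switch would cost an additional
$$(2A)^2/L=8nA\ge(4A+2)(\tau+1),$$
which is too much. Hence each switch uses a single state.

Let $U$ be the set of vertices whose switches have state $A+1$. The energy bound gives $|U|\le\tau$. An edge between columns $i_1<i_2$ has $i_2-i_1$ demands but only $i_2-i_1-1$ wire switches, each of which meets at most one of them. So one of these demands is met by the switch of an endpoint, and this endpoint lies in $U$. ∎

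### 3.2 The Point Set

**Construction 2.** Take an instance of Track Selection. Let $\Lambda$ be the least multiple of $10k$ that is at least the size of the instance, and let $\varepsilon=\Lambda^{-C}$. Define
$$x=\frac1{100k^2},\qquad \alpha=2\arcsin\sqrt x,\qquad \theta=\tfrac32\alpha,\qquad u_i=(\cos i\theta,\sin i\theta).$$
Let $u_i^\perp$ be $u_i$ rotated by a right angle. The weighted point set $P_0$ consists of the following points.

1. For each column $i$, a *terminal* $t_i=(L+1)u_i$ of weight $x$.
2. For each demand $D$, a *client* $q_D$ of weight $\varepsilon^3$. Let $(i,j)$ be the element of $D$ with the smallest column. Put $\psi=\alpha/2$ if $|D|=1$, and $\psi=3\alpha/4$ if $|D|=2$. The client has polar angle $i\theta+\psi$ and norm $j\sin\alpha/\sin(\alpha-\psi)$.
3. For each site $(i,j,y)$, the point $ju_i+\varepsilon^2y\,u_i^\perp$ of weight $\varepsilon^5$. We identify the site with this point.
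4. The *root* $o=(0,0)$, whose weight makes the total weight $1$. ◇

Since $x\le1/400$, we have $2\sqrt x\le\alpha\le2.1\sqrt x$. Consequently,
$$\cos\alpha=1-2x,\qquad \theta^2\ge9x,\qquad k\theta\le\tfrac13 .$$

**Observation 5.** *All points of $P_0$ have norm $O^*(1)$, and any two are at distance at least $\varepsilon^2$. Every point other than $o$, $t_i$, and the sites of column $i$ is at distance $\Omega^*(1)$ from the line $\mathbb Ru_i$.*

*Proof.* A client at level $j$ has norm between $j$ and $4j$, and its direction differs from that of every $u_i$ by at least $\alpha/2$. Two clients differ by at least $\alpha/4$ in direction or by at least $1$ in norm. A site $(i,j,y)$ lies within $O^*(\varepsilon^2)$ of $ju_i$, and two sites with the same column and level are at least $\varepsilon^2$ apart. The claims follow, because $\alpha=\Omega^*(1)$ and the angle between any two of these directions is below $1/2$. ∎

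The next lemma says that terminals lose by sharing an edge. We use it as a *calibration*, a standard way to certify the optimality of geometric networks (see, e.g., [17]).

**Lemma 6.** *Let $I\subseteq[k]$, $s=|I|$, and $z\in\mathbb R^2$. Then*
$$\Delta(I,z):=sx(1-sx)\,|z|-x(1-x)\sum_{i\in I}\langle u_i,z\rangle\ \ge\ 0 .$$
*If $s\ge2$, then $\Delta(I,z)\ge x^2|z|/10$.*

*Proof.* The case $s\le1$ is immediate. Let $s\ge2$ and $U=\sum_{i\in I}u_i$. We have $\cos t\le1-0.49t^2$ for $|t|\le1/3$. Also,
$$\sum_{i,i'\in I}(i-i')^2\ \ge\ \sum_{a,a'\in[s]}(a-a')^2=\frac{s^2(s^2-1)}6 .$$
Using $\theta^2\ge9x$ and $s+1\ge3$, we obtain
$$|U|^2=\sum_{i,i'\in I}\cos\big((i-i')\theta\big)\le s^2\big(1-0.735\,x(s^2-1)\big)\le s^2\big(1-2.2\,x(s-1)\big).$$
Hence $|U|\le s(1-1.1x(s-1))$, and
$$(1-x)|U|\le s(1-sx)-s(s-1)x\big(1.1(1-x)-1\big)\le s(1-sx)-x/10 .$$
The claim follows from $\langle U,z\rangle\le|U||z|$. ∎

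To first order in its weight, the cost of attaching a client $q_D$ to a point $p$ on a straight terminal path is proportional to
$$f_D(p)=|q_D-p|+(1-2x)|p| .$$
The clients are placed so that the cheapest positions are exactly those in $D$.

**Lemma 7.** *For every demand $D$, there is a number $f_D^*=O^*(1)$ with the following property. For all $i\in[k]$ and $j\in\{0,\dots,L+1\}$, we have $f_D(ju_i)=f_D^*$ if $(i,j)\in D$, and $f_D(ju_i)\ge f_D^*+\Omega^*(1)$ otherwise.*

*Proof.* Let $(i_0,j_0)$ be the element of $D$ with the smallest column. Write $q=q_D$ and $u=u_{i_0}$, and let $v$ be the unit vector pointing from $j_0u$ to $q$. By the law of sines, $v$ makes angle $\alpha$ with $u$, so $\langle v,u\rangle=1-2x$. Put $f_D^*=\langle v,q\rangle$. For $j\ge0$ and $z=q-ju$, we have
$$f_D(ju)-f_D^*=|z|-\langle v,z\rangle,\qquad \operatorname{dist}(z,\mathbb Rv)=|j-j_0|\sin\alpha .$$
The difference is zero for $j=j_0$. By (2), it is $\Omega^*(1)$ at all other levels. This proves the claim for column $i_0$. If $|D|=2$, then $q$ lies on the bisector of $u_{i_0}$ and $u_{i_0+1}$, so the claim for column $i_0+1$ follows by reflection.

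For any other column $i$, the angle $\varphi$ between $q$ and $u_i$ is at least $\psi+\alpha/2$. For $j\ge1$, this gives
$$|q-ju_i|^2-|q-ju|^2=2j|q|(\cos\psi-\cos\varphi)=\Omega^*(1).$$
Thus $f_D(ju_i)\ge f_D(ju)+\Omega^*(1)\ge f_D^*+\Omega^*(1)$. For $j=0$, the point is the root, which we already treated in column $i_0$. ∎

### 3.3 Correctness of the Reduction

Define
$$\kappa=\frac{x(1-x)}2,\qquad H_0=x(1-x)\,k(L+1),\qquad W_0=H_0+\varepsilon^3\sum_D f_D^* .$$

**Lemma 8.** *For a yes-instance, $\operatorname{opt}(P_0)\le W_0+\kappa\varepsilon^4(K+\frac14)$. For a no-instance, $\operatorname{opt}(P_0)>W_0+\kappa\varepsilon^4(K+\frac34)$.*

*Proof.* Root a spanning tree $T$ at $o$, and regard each edge $e$ as a vector pointing away from the root. Let $I_e$ be the set of indices of the terminals below $e$. Let $s_e=|I_e|$, and let $c_e$ be the number of clients below $e$. Then $F_e=s_ex+c_e\varepsilon^3+O^*(\varepsilon^5)$. Substituting this into (1) gives
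$$W(T)=H(T)+\varepsilon^3\sum_D g_T(D)+O^*(\varepsilon^5), \tag{3}$$
where
$$H(T)=\sum_{e\in T}|e|\,s_ex(1-s_ex),\qquad g_T(D)=\sum_{e\text{ on the }o\text{–}q_D\text{ path}}|e|\,(1-2s_ex)\ \ge 0 .$$

A track in column $i$ defines a path from $o$ to $t_i$. Its step from $(j,y)$ to $(j',y')$ has length
$$\sqrt{(j'-j)^2+\varepsilon^4(y'-y)^2}=(j'-j)+\frac{\varepsilon^4}2\cdot\frac{(y'-y)^2}{j'-j}+O^*(\varepsilon^8).$$
Therefore, if the $k$ root–terminal paths of $T$ form a selection of energy $E$, then
$$H(T)=H_0+\kappa\varepsilon^4E+O^*(\varepsilon^8). \tag{4}$$

**Forward direction.** Take a feasible selection of energy $E\le K$ and let $T$ contain its $k$ paths. Attach each client to a visited site that meets its demand, and attach each unvisited site to the root.

If $q_D$ is attached to $p$, then $d_T(o,p)=|p|+O^*(\varepsilon^4)$. Since $f_D$ is 2-Lipschitz, Lemma 7 gives
$$g_T(D)=(1-2x)\,d_T(o,p)+|q_D-p|=f_D^*+O^*(\varepsilon^2).$$
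By (3) and (4), $W(T)\le W_0+\kappa\varepsilon^4K+O^*(\varepsilon^5)$, which proves the first claim.

**Backward direction.** Let $T$ be any spanning tree with $W(T)\le W_0+\kappa\varepsilon^4(K+\frac34)$. We construct a feasible selection of energy less than $K+1$.

Let $T_i$ be the path from $o$ to $t_i$ in $T$. Its edge vectors sum to $(L+1)u_i$. Together with (3) and $g_T\ge0$, this yields
$$\sum_{e\in T}\Delta(I_e,e)=H(T)-H_0\le O^*(\varepsilon^3). \tag{5}$$
By Lemma 6, all summands are nonnegative.

*Step 1: the paths $T_i$ share no edge.* Every edge has length at least $\varepsilon^2$. By Lemma 6, an edge with $s_e\ge2$ would contribute $\Omega^*(\varepsilon^2)$ to (5), which is impossible. Hence each edge $e$ of $T_i$ contributes $x(1-x)(|e|-\langle u_i,e\rangle)$.

*Step 2: each $T_i$ is a track.* Let $p\ne o$ be a vertex of $T_i$. The triangle inequality and (5) give
$$|p|-\langle u_i,p\rangle\le\sum_{e\in T_i}\big(|e|-\langle u_i,e\rangle\big)=O^*(\varepsilon^3).$$
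By (2), $\operatorname{dist}(p,\mathbb Ru_i)^2=O^*(\varepsilon^3)$. So $p$ is $t_i$ or a site of column $i$, by Observation 5.

An edge of $T_i$ that does not increase the level has $\langle u_i,e\rangle\le0$. It would contribute at least $x(1-x)\varepsilon^2$ to (5), which is again impossible. Thus the paths $T_i$ form a selection. Let $E$ be its energy.

*Step 3: the selection is feasible and cheap.* Fix a demand $D$. Let $p$ be the last vertex on the path from $o$ to $q_D$ that lies on some $T_i$. The edges before $p$ have $s_e=1$, and those after $p$ have $s_e=0$. Hence
$$g_T(D)=(1-2x)\,d_T(o,p)+d_T(p,q_D)\ge f_D(p).$$
The point $p$ is the root, a terminal, or a visited site. Lemma 7 therefore gives $g_T(D)\ge f_D^*-O^*(\varepsilon^2)$ in all cases, and $g_T(D)\ge f_D^*+\Omega^*(1)$ if $D$ is not met.

By (3) and (4), an unmet demand would imply $W(T)\ge W_0+\Omega^*(\varepsilon^3)$, contrary to the choice of $T$. So the selection is feasible. The same equations give $W(T)\ge W_0+\kappa\varepsilon^4E-O^*(\varepsilon^5)$, and hence $E\le K+\frac34+O^*(\varepsilon)<K+1$. ∎

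It remains to remove the weights and to round the coordinates.

*Proof of Theorem 3.* Apply Construction 2 to an instance from Lemma 4, and let $n=\varepsilon^{-5}$. This number is polynomial in the input size. Since $10k$ divides $\Lambda$, the number $nw(p)$ is an integer for every $p\in P_0$. Replace each $p$ by $nw(p)$ coinciding points of weight one. By repeated application of Lemma 1, the resulting $n$ points have optimum $n^2\operatorname{opt}(P_0)$.

For each $p\in P_0$, compute a point of the lattice $\varepsilon^{16}\mathbb Z^2$ within distance $\varepsilon^{10}/2$ of $p$. This requires evaluating elementary functions to $O(\log\Lambda)$ bits. Move the $m$-th copy of $p$ to this lattice point shifted by $(m\varepsilon^{16},0)$. The $n$ points are now distinct, and each has moved by at most $\varepsilon^{10}$. By (1), the Wiener index of every spanning tree changes by at most
$$n\cdot2\varepsilon^{10}\cdot n^2/4\le\varepsilon^5n^2\le\kappa\varepsilon^4n^2/8 .$$

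Scale by $\varepsilon^{-16}$ to obtain $P\subseteq\mathbb Z^2$, whose coordinates are polynomial in $n$. Write
$$B(t)=\varepsilon^{-16}n^2\big(W_0+\kappa\varepsilon^4(K+t)\big).$$
By Lemma 8, $\operatorname{opt}(P)\le B(3/8)$ for a yes-instance and $\operatorname{opt}(P)>B(5/8)$ for a no-instance. An integer $b$ within distance $1$ of $B(1/2)$ separates the two cases and is computable in polynomial time. Finally, $B(5/8)/B(3/8)\ge1+\Omega^*(\varepsilon^4)>1+1/n$. ∎

## 4 Hardness in Sparse Graphs

By Lemma 2, it suffices to construct networks with polynomially bounded weights and lengths.

### 4.1 Hardness for Planar Graphs

**Theorem 9.** *MAD Tree is NP-complete on planar bipartite graphs of maximum degree three.*

Two heavy vertices force a shortest path between them, and the light vertices want to be close to this path. This follows the hardness proof for two-source spanning trees by Farley et al. [10].

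We reduce from Planar Monotone 3-SAT, which is NP-hard [2]. In this problem, every clause has only positive or only negative literals. The input includes a crossing-free drawing with the variables on a horizontal line, the positive clauses above it, and the negative clauses below it.

**Construction 3.** Let the formula have $m\ge1$ clauses and variables $x_1,\dots,x_n$, ordered from left to right. Create vertices $v_0,\dots,v_n$ and one vertex for each literal. Join both $x_i$ and $\bar x_i$ to $v_{i-1}$ and to $v_i$ by edges of length $1$. For each clause, create a vertex and join it to its literals by edges of length $2n$.

Give $v_0$ and $v_n$ weight $B=6nm^2$, the clause vertices weight $1$, and all other vertices weight $0$. Set $b=2nB^2+6nmB+3nm^2$. ◇

*Proof of Theorem 9.* Membership in NP is clear. Drawing $x_i$ above the line and $\bar x_i$ below it shows that the network is planar. If $Q$ is the path from $v_0$ to $v_n$ in a spanning tree $T$, then
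$$W(T)=B^2\ell(Q)+B\sum_c\big(\ell(Q)+2d_T(c,Q)\big)+\sum_{\{c,c'\}}d_T(c,c'),$$
where $c$ and $c'$ range over the clause vertices.

**Forward direction.** Let $Q$ pass through the true literals of a satisfying assignment. Attach each clause to one of its true literals, and each false literal to a neighboring $v_i$. Then $\ell(Q)=2n$, $d_T(c,Q)=2n$, and $d_T(c,c')\le6n$. Hence $W(T)\le b$.

**Backward direction.** Let $W(T)\le b$. If $Q$ contained a clause vertex, then $W(T)\ge4nB^2>b$. So $Q$ has length $2n$ and visits exactly one literal of each variable, which defines an assignment. Every clause is at distance at least $2n$ from $Q$, and an unsatisfied clause is at distance at least $2n+1$. An unsatisfied clause would therefore give $W(T)\ge2nB^2+6nmB+2B>b$.

Lemma 2 completes the proof. ∎

### 4.2 Hardness for Pathwidth and Feedback Edge Set Number

**Theorem 10.** *MAD Tree is W[1]-hard parameterized by $t=\operatorname{pw}(G)+\operatorname{fes}(G)$, even on bipartite graphs of maximum degree three. Unless the ETH fails, it cannot be solved in $f(t)\,|V(G)|^{o(t/\log t)}$ time for any computable function $f$.*

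We encode a number by the position at which a path is cut. Such choice gadgets were used by Enciso et al. [9], and by Froese et al. [12] together with a quadratic cost that rewards balanced parts. By (1), the quadratic term of the Wiener index rewards *unbalanced* loads instead. We counteract it with a convex cost built into the edge lengths of each gadget.

We reduce from Partitioned Subgraph Isomorphism in the following form. The input is a graph $H$ with $h$ edges and no isolated vertices, an integer $n\ge2$, and a nonempty relation $R_{ij}\subseteq[n]^2$ for each edge $ij$ with $i<j$. The question is whether there are values $x_i\in[n]$ with $(x_i,x_j)\in R_{ij}$ for all edges. This problem is W[1]-hard for $h$, since it contains Multicolored Clique [11]. Under the ETH, it has no $f(h)\,n^{o(h/\log h)}$-time algorithm [18].

Give the variable $x_i$ the domain $[n]$. For each edge, add a variable $x_{ij}$ with domain $\{0\}\cup\{na+a':(a,a')\in R_{ij}\}$. Write $A_z$ for the domain of a variable $x_z$. Each domain has at least two elements, all of which lie in $[0,n^2+n]$. The instance is a yes-instance if and only if
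$$Q(x)=\sum_{ij\in E(H)}(x_{ij}-nx_i-x_j)^2$$
vanishes for some choice of values. Apply the identity
$$(y-na-a')^2=(n+2)y^2+(n^2+2n)a^2+(n+2)a'^2-n(y+a)^2-(y+a')^2-n(a-a')^2$$
to each summand. This gives
$$Q(x)=\sum_z d_zx_z^2-\sum_\mu\lambda_\mu\big(x_{z(\mu)}+\sigma_\mu x_{z'(\mu)}\big)^2,$$
with $3h$ terms $\mu$, positive integers $d_z$ and $\lambda_\mu$, and signs $\sigma_\mu\in\{+1,-1\}$. We first express $Q$ on a small digraph.

**Construction 4.** The digraph $\Gamma$ has a domain $A_e$ for every arc $e$. For each variable $x_z$, create two *hubs* $z^{+1}$ and $z^{-1}$, and an arc $e_z$ from $z^{+1}$ to $z^{-1}$ with domain $A_z$. For each term $\mu$, create a vertex $\mu$ with two incoming arcs:

- one from $z(\mu)^{+1}$, with domain $A_{z(\mu)}$;
- one from $z'(\mu)^{\sigma_\mu}$, with domain $\{\sigma_\mu a:a\in A_{z'(\mu)}\}$.

Let $M=1+4(n^2+n)^2\sum_\mu\lambda_\mu$, and put $\lambda_v=M$ for every hub $v$. Let $c_e$ be $M$ times the sum of the degrees of the hubs incident with $e$, plus $d_z$ if $e=e_z$. ◇

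A *choice* $\xi$ picks a value $\xi_e\in A_e$ for every arc. The arc *contributes* $\xi_e$ to its tail and $-\xi_e$ to its head. Let $\delta_v$ be the sum of the contributions to $v$, and define
$$\Phi(\xi)=\sum_{e\in E(\Gamma)}c_e\xi_e^2-\sum_{v\in V(\Gamma)}\lambda_v\delta_v^2 .$$

**Lemma 11.** *The minimum of $\Phi$ is $0$ for a yes-instance and at least $1$ for a no-instance.*

*Proof.* If a hub receives contributions $y_1,\dots,y_r$, then
$$r\sum_i y_i^2-\Big(\sum_i y_i\Big)^2=\sum_{i<i'}(y_i-y_{i'})^2 .$$
Let $\Psi$ be the sum of these nonnegative integers over all hubs. Then
$$\Phi=M\Psi+\sum_z d_z\xi_{e_z}^2-\sum_\mu\lambda_\mu\delta_\mu^2 .$$
The last sum is at most $M-1$, so $\Psi\ge1$ implies $\Phi\ge1$.

Put $x_z=\xi_{e_z}$. We have $\Psi=0$ if and only if every arc from a hub $z^\sigma$ to a term vertex has value $\sigma x_z$. In that case $\Phi(\xi)=Q(x)$. Conversely, every assignment $x$ arises from such a choice. ∎

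We now realize $\Phi$ as a Wiener index.

**Construction 5.** Let $\Lambda=n+h$ and $N=1/\varepsilon=\Lambda^C$. Put $S=1+\max_v\lambda_v$ and $X=1+(n^2+n)|E(\Gamma)|$. Create a root $o$. Join each $v\in V(\Gamma)$, now called an *anchor*, to $o$ by an edge of length $\lambda_v$. Give it the positive weight
$$w(v)=X+\sum_{e\text{ leaves }v}\min A_e-\sum_{e\text{ enters }v}\max A_e .$$

For an arc $e=(u,v)$ with $A_e=\{a_1<\dots<a_r\}$, define
$$\varphi_e(a)=c_ea^2+2X(\lambda_u-\lambda_v)a+(S-\lambda_u)(a-a_1)^2+(S-\lambda_v)(a_r-a)^2$$
and
$$\pi_i=\frac{\varphi_e(a_{i+1})-\varphi_e(a_i)}{a_{i+1}-a_i}\qquad(i\in[r-1]).$$
Since $\varphi_e$ is a strictly convex quadratic with integer coefficients, the $\pi_i$ are strictly increasing integers.

Add the *choice path* $u,p_1,\dots,p_{r-1},v$, where the *item* $p_i$ has weight $a_{i+1}-a_i$. Its edge lengths, in order, are
$$S-\lambda_u+\frac{\pi_1}{2N},\quad \frac{\pi_2-\pi_1}{2N},\quad\dots,\quad\frac{\pi_{r-1}-\pi_{r-2}}{2N},\quad S-\lambda_v-\frac{\pi_{r-1}}{2N}.$$
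Finally, give $o$ the weight that makes the total weight $N$. ◇

*Proof of Theorem 10.* The numbers $S$, $X$, $c_e$, and $\pi_i$ are $O^*(1)$, as is the total weight outside the root. Hence all lengths and the weight of the root are positive. Let
$$Z=\sum_{v\in V(\Gamma)}\lambda_vw(v)+S\sum_{\text{items }p}w(p),$$
$$W_0=NZ-\frac12\sum_e\big(\varphi_e(\min A_e)+\varphi_e(\max A_e)\big)-X^2\sum_v\lambda_v .$$
Thus $W_0=NZ+O^*(1)$. We call a spanning tree *canonical* if it contains all edges at $o$.

**Canonical trees.** A canonical tree $T$ omits exactly one edge of every choice path. If it omits the $i$-th edge of the path of $e=(u,v)$, then set $\xi_e=a_i$. This is a bijection between canonical trees and choices.

The items on the side of $u$ have total weight $\xi_e-\min A_e$, and those on the side of $v$ have total weight $\max A_e-\xi_e$. So the edge from $o$ to any anchor $v$ has load $X+\delta_v$. The item $p_i$ has depth $S+\pi_i/(2N)$ if it is reached through $u$, and $S-\pi_i/(2N)$ if it is reached through $v$. Since $w(p_i)\pi_i=\varphi_e(a_{i+1})-\varphi_e(a_i)$, telescoping gives
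$$N\sum_p w(p)\,d_T(o,p)=NZ+\sum_e\Big(\varphi_e(\xi_e)-\tfrac12\varphi_e(\min A_e)-\tfrac12\varphi_e(\max A_e)\Big),$$
where $p$ ranges over all vertices. Moreover,
$$\begin{aligned}\sum_{g\in T}\ell(g)F_g^2={}&\sum_v\lambda_v(X+\delta_v)^2\\&+\sum_{e=(u,v)}\Big((S-\lambda_u)(\xi_e-\min A_e)^2+(S-\lambda_v)(\max A_e-\xi_e)^2\Big)+O^*(\varepsilon).\end{aligned}$$
Subtract these equations and use $\sum_v\lambda_v\delta_v=\sum_{e=(u,v)}(\lambda_u-\lambda_v)\xi_e$. By (1) and the definition of $\varphi_e$, we obtain
$$W(T)=W_0+\Phi(\xi)+O^*(\varepsilon). \tag{6}$$

**Other trees.** The choice path of $(u,v)$ has length $2S-\lambda_u-\lambda_v$. Therefore, every path from $o$ to an anchor, other than the direct edge, has length at least $S+1$. In every spanning tree, an anchor $v$ thus has depth at least $\lambda_v$, and an item has depth at least $S-O^*(\varepsilon)$.

If $T$ is not canonical, then some anchor $v$ has depth at least $\lambda_v+1$. All loads are $O^*(1)$, so (1) gives
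$$W(T)\ge N(Z+1)-O^*(1)>W_0+1 .$$

Together with (6) and Lemma 11, this shows that the optimum is at most $W_0+\frac12$ if and only if we started from a yes-instance. Multiply all lengths and this threshold by $2N$ to make them integers, and apply Lemma 2 to obtain $G'$. The reduction takes polynomial time.

**Parameter bounds.** Each arc of $\Gamma$ adds one independent cycle, so
$$\operatorname{fes}(G')=|E(\Gamma)|=|V(H)|+7h\le9h .$$
The construction in Appendix A replaces the root and the anchors by $O(h)$ vertices in total before it subdivides the edges. After these vertices are deleted from $G'$, every component is a path with pendant paths attached, and so has pathwidth at most two. Hence $\operatorname{pw}(G')=O(h)$. Thus $t=O(h)$, and both claims follow. ∎

The lower bound is almost tight. Trying all sets of $\operatorname{fes}(G)$ edges to omit solves MAD Tree in $|E(G)|^{\operatorname{fes}(G)+O(1)}$ time.

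## 5 Discussion

We showed that minimizing the Wiener index of a spanning tree is strongly NP-hard in the Euclidean plane, with no constraint on the total length. Unless P = NP, the algorithm for convex position [1] does not extend to general point sets, and the PTAS [24] cannot be made fully polynomial. On graphs, the problem is hard under planarity. The exponent in the treewidth algorithm [4] must also depend on the treewidth unless FPT = W[1].

We close with three questions.

1. Our point sets contain very tight clusters. Is Euclidean MAD Tree still NP-hard for $n$ points in an $O(\sqrt n)\times O(\sqrt n)$ grid?
2. The graphs in Theorem 10 need not be planar. Is MAD Tree fixed-parameter tractable for treewidth on planar graphs?
3. Lemma 2 creates long paths. What is the complexity of MAD Tree parameterized by treedepth?

## A Omitted Proofs for the Preliminaries

*Proof of Lemma 1.* Let $e=uv$ have length zero, with $u\ne v$. The spanning trees that contain $e$ correspond to the spanning trees of the contracted network, and corresponding trees have the same Wiener index. It therefore suffices to find an optimal tree that contains $e$.

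Let $T$ be an optimal tree without $e$, and let $e_1,\dots,e_m$ be its path from $u$ to $v$. Let $a_i$ be the weight of the component of $T-e_i$ that contains $u$, and let $N$ be the total weight. The function
$$\phi(t)=\sum_{i=1}^m\ell(e_i)(a_i-t)(N-a_i+t)$$
is concave. By (1), the edges $e_1,\dots,e_m$ contribute $\phi(0)$ to $W(T)$. Those of them that remain contribute $\phi(a_1)$ to $W(T-e_1+e)$ and $\phi(a_m-N)$ to $W(T-e_m+e)$. The edge $e$ contributes nothing, and all other edges contribute the same amount to the three trees.

Since $a_m-N\le0\le a_1$, concavity gives $\min\{\phi(a_1),\phi(a_m-N)\}\le\phi(0)$. So one of the two new trees is optimal. ∎

*Proof of Lemma 2.* Let $N$ be the total weight. We may assume $N\ge1$, since otherwise the optimum is $0$ and we can give one vertex weight $1$ without changing it.

*Step 1: reducing the degree.* Replace each vertex $v$ of degree $\delta$ by a path $v_1,\dots,v_{\delta+1}$ whose edges have length zero. Attach the $i$-th edge of $v$ to $v_i$, following the cyclic order around $v$ if $G$ is planar. Give $v_{\delta+1}$ weight $w(v)$ and the other new vertices weight $0$. By Lemma 1, the optimum does not change. Let $n_1$ be the new number of vertices.

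*Step 2: making the lengths positive and even.* Let $R=n_1N^2$. Multiply all positive lengths by $2R$, and replace length $0$ by $2$. Call the result $G_2$. By (1), a tree of index $W$ now has index between $2RW$ and $2RW+R$. As $W$ is an integer, $\operatorname{opt}(G)\le b$ if and only if $\operatorname{opt}(G_2)\le b_2:=2Rb+R$.

*Step 3: removing lengths and weights.* Replace each edge of length $\ell$ by a path with $\ell$ edges, and let $n_3$ be the resulting number of vertices. Put $B=3Nn_3^3$. To each $v_{\delta+1}$, attach a pendant path with $Bw(v)$ vertices. The resulting graph $G'$ has all the stated structural properties.

The pendant edges are bridges, so they contribute the same easily computed amount $Y$ to every spanning tree $T'$ of $G'$. The edges of $G_2$ whose paths lie entirely in $T'$ form a spanning tree $T$ of $G_2$, and every spanning tree of $G_2$ arises in this way.

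Consider an edge of $T'$ on the path that replaces an edge $e$ of $G_2$. Let $F$ be the load of $e$ if $e\in T$, and let $F=0$ otherwise. The edge separates $BF+r$ vertices from $B(N-F)+n_3-r$ vertices, for some $0\le r\le n_3$. Its contribution therefore exceeds $B^2F(N-F)$ by at least $0$ and at most $BNn_3+n_3^2$. Summing over fewer than $n_3$ edges gives
$$0\le W(T')-Y-B^2W(T)\le2BNn_3^3<B^2 .$$
Hence $b'=Y+B^2(b_2+1)-1$ has the required property. All three steps take polynomial time, because the weights and lengths are given in unary. ∎
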